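\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\CSP}{\mathrm{CSP}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\collapse}{\ensuremath{\mathrm{NP}\subseteq\mathrm{coNP}/\mathrm{poly}}}
\newcommand{\Sat}{\mathcal S}
\newcommand{\Uns}{\mathcal U}
\newcommand{\Ex}{\mathbb E}

\title{Sparsification of Digraph Homomorphism Problems:\\ A Linear versus Quadratic Dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a fixed digraph $H$, the \emph{$H$-Coloring} problem asks whether an input digraph has a homomorphism to $H$. An input with $n$ vertices can be written down in $n^2$ bits, and it is natural to ask when polynomial-time preprocessing can do substantially better. Quadratic lower bounds are known for several families of undirected targets, and linear upper bounds are known when the constraints can be modelled by equations, but no classification has been available. We give one. For every digraph $H$, either $H$-Coloring has a kernel with $O(n)$ vertices and arcs, or it has no compression into $O(n^{2-\varepsilon})$ bits for any $\varepsilon>0$ unless \collapse. The case that applies can be computed from $H$. The same holds with lists, and for every finite structure whose relations have arity at most two. Both halves of the proof apply the CSP dichotomy theorem to exponentials of $H$. We also exhibit a problem on the quadratic side that has an oracle communication protocol of cost $O(n\log n)$, so the classification cannot be obtained from the usual framework for sparsification lower bounds.
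\end{abstract}

\section{Introduction}

A \emph{sparsification} algorithm replaces a dense instance of a hard problem, in polynomial time, by a smaller one with the same answer. For problems on graphs with $n$ vertices the benchmark is the adjacency matrix, and the goal is an output of $O(n^{2-\varepsilon})$ bits. Dell and van Melkebeek~\cite{DvM} proved that this goal is out of reach for \textsc{Vertex Cover} unless \collapse, and similar bounds have since been established for many individual problems.

Homomorphism problems are a natural class in which to look for a general answer. For a fixed digraph $H$, the problem $H$-\textsc{Coloring} asks whether an input digraph admits an arc-preserving map to $H$. It is in P or NP-complete, by Hell and Ne\v{s}et\v{r}il~\cite{HN} for undirected $H$ and by Bulatov~\cite{Bul} and Zhuk~\cite{Zhuk} in general. Much less is known about sparsification. Jansen and Pieterse~\cite{JPcol} ruled it out when $H$ is a clique on at least three vertices. Chen, Jansen, Okrasa, Pieterse and Rz\k{a}\.zewski~\cite{CJOPR} ruled it out for every NP-hard \emph{list} homomorphism problem with an undirected target, and Berkman and Haviv~\cite{BH} transferred this bound to the non-list problem for projective cores. The authors of~\cite{CJOPR} present their result as a step towards understanding constraint satisfaction problems (CSPs) beyond the Boolean domain, where it is known which problems have a non-trivial sparsification~\cite{CJP}. For larger domains only particular families have been classified; see Haviv~\cite{Hav} for a recent account. The question we answer is the following: for which digraphs $H$ can $H$-\textsc{Coloring} be sparsified, and by how much?

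\textbf{Redundancy and hardness.}
Call a binary relation \emph{rectangular} if, viewed as a bipartite graph, each of its connected components is complete. Rectangular constraints can be expressed by linear equations, so all but $O(n)$ of them can be discarded by the methods of Jansen and Pieterse~\cite{JPpoly} and of Lagerkvist and Wahlstr\"om~\cite{LW}. A relation that is not rectangular contains a copy of the clause $x\vee y$. Rectangularity is the dividing line if one wants to preserve all solutions~\cite{BCK,Car}, or the approximate value of all assignments~\cite{BZ}.

It is not the dividing line if only the answer must be preserved. Tractable problems can be dense and still have kernels of constant size, and an NP-hard problem can contain a dense part that is harmless (Example~\ref{ex:imp}). Conversely, a dense part can prevent sparsification even though it can be checked separately once the hard part has been solved (Theorem~\ref{thm:oracle}). A classification therefore has to locate the hardness of the problem relative to the copies of $x\vee y$. Haviv~\cite{Hav} discusses this mismatch between redundancy and kernel size, and asks for the precise relationship between them.

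\textbf{Our results.}
We prove that for every finite structure $H$ with relations of arity at most two, either $\CSP(H)$ has a kernel with $O(n)$ variables and constraints, or it has no compression into $O(n^{2-\varepsilon})$ bits unless \collapse\ (Theorem~\ref{thm:main}). The criterion is the presence of a finite configuration that we call an \emph{obstruction}, and it is decidable. This covers $H$-\textsc{Coloring} and \textsc{List $H$-Coloring} for all digraphs. In particular, no exponent strictly between $1$ and $2$ occurs.

In Section~\ref{sec:upper} we construct the kernel. The algorithm shrinks the domains of the variables by retractions, as in Mar\'oti's method of consistent maps~\cite{Mar}, and finds these retractions by solving auxiliary CSPs. In the absence of an obstruction, all constraints are rectangular when it stops. In Section~\ref{sec:lower} we show that an obstruction lets us control both ends of a clause $x\vee y$ by instances of \textsc{Sat}, and that this alone rules out sparsification. The last step is an information-theoretic argument in the style of Drucker~\cite{Dru}.

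\section{Preliminaries}\label{sec:prel}

This section fixes our notation for homomorphism problems and kernels, and states the known results that we use.

\subsection{Structures and Homomorphisms}

All structures are finite and relational, with a finite signature. A structure is \emph{binary} if all its relations have arity one or two. We write $X\to H$ if there is a homomorphism from $X$ to $H$, and $\CSP(H)$ is the problem of deciding this for an input $X$. The elements of $X$ are \emph{variables}, its tuples are \emph{constraints}, and homomorphisms $X\to H$ are \emph{solutions}. We write $n$ for the number of variables. A digraph is a structure with one binary relation, and lists correspond to adding all unary relations.

For structures $A$ and $B$, the \emph{exponential} $B^A$ has as its elements all maps from the domain of $A$ to the domain of $B$. A tuple $(f_1,\dots,f_r)$ lies in its relation $R$ if $(f_1(a_1),\dots,f_r(a_r))\in R^B$ for all $(a_1,\dots,a_r)\in R^A$. Homomorphisms $F\colon X\to B^A$ correspond to homomorphisms $X\times A\to B$, via $(v,a)\mapsto F(v)(a)$. We write $c_b$ for the constant map with value $b$. If $s\colon X\to B$ is a homomorphism, then so is the map $v\mapsto c_{s(v)}$ from $X$ to $B^A$.

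\subsection{Kernels and Compressions}

A \emph{compression} of size $f(n)$ is a polynomial-time algorithm that maps each instance to a string of at most $f(n)$ bits, in such a way that the string determines the answer. A \emph{kernel} outputs an equivalent instance of the same problem. We call a kernel \emph{linear} if its output has $O(n)$ variables and constraints. It then has $O(n\log n)$ bits.

We say that $H$ \emph{has constants} if every singleton $\{a\}$ is one of its unary relations. Given any $H$, let $H^\circ$ be its core expanded by all singletons. Every instance of $\CSP(H)$ is an equivalent instance of $\CSP(H^\circ)$. In the other direction there is a standard reduction~\cite{BJK}, which adds one copy of the core and identifies each variable constrained to $\{a\}$ with the copy of $a$. (Conflicting singleton constraints are detected directly.) It adds only $O(1)$ variables and constraints. Hence linear kernels and polynomial bounds on compressions carry over between $H$ and $H^\circ$.

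\subsection{The Dichotomy Theorem}

A \emph{Siggers polymorphism} of $T$ is a homomorphism $s\colon T^6\to T$ with $s(x,y,x,z,y,z)=s(y,x,z,x,z,y)$ for all $x,y,z$. Its existence can be checked by exhaustive search.

\begin{theorem}[\cite{BJK,Sig,BOP,Bul,Zhuk}]\label{thm:BZ}
Let $T$ be a structure.
\begin{enumerate}
\item If $T$ has a Siggers polymorphism, then a polynomial-time algorithm finds a homomorphism $X\to T$ or reports that there is none.
\item Otherwise $T$ pp-constructs every finite structure $T'$. In particular, $\CSP(T)$ is NP-complete, and there is a polynomial-time reduction from $\CSP(T')$ to $\CSP(T)$ that increases the total number of variables and constraints by at most a constant factor.
\end{enumerate}
\end{theorem}

The size bound in the second case holds because the reduction replaces each variable and each constraint by a gadget of constant size.

\section{Consistent Maps and Kernels of Linear Size}\label{sec:upper}

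Until Theorem~\ref{thm:main}, let $H$ be a binary structure with constants, over a domain $D$. In Section~\ref{sec:maps} we describe the maps used to shrink an instance, and show that searching for any one of them is either easy or NP-hard. In Section~\ref{sec:kernel} we define obstructions and give the kernel.

\subsection{Easy and Hard Maps}\label{sec:maps}

A \emph{consistent family} for an instance $X$ is a homomorphism $G\colon X\to H^H$. It assigns a map $G_v\colon D\to D$ to each variable $v$ so that every constraint is preserved. The identity maps form a consistent family, and so do the constant maps $c_{s(v)}$ for any solution $s$. Consistent families are closed under composition, performed variable by variable. If $s$ is a solution, then so is $v\mapsto G_v(s(v))$. We write $gh$ for the composition $g\circ h$.

A \emph{rooted instance} is a pair $(X,y)$ where $y$ is a variable of $X$. We set
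\[
M(X,y)=\{G_y \mid G \text{ is a consistent family for } X\}\subseteq D^D .
\]
This set is closed under composition. Gluing two rooted instances at their roots intersects the corresponding sets.

For a non-empty $S\subseteq D^D$, let $P_S$ be the direct product of copies of $H^H$ indexed by $S$, and let $r_S$ be its element $(h)_{h\in S}$. Then $S\subseteq M(X,y)$ if and only if some homomorphism $X\to P_S$ sends $y$ to $r_S$. Put $\gen S=M(P_S,r_S)$. It follows that $S\subseteq\gen S$, and that
\begin{equation}\label{eq:gen}
S\subseteq M(X,y)\quad\Longrightarrow\quad \gen S\subseteq M(X,y).
\end{equation}
In particular, $S'\subseteq\gen S$ implies $\gen{S'}\subseteq\gen S$. We abbreviate $\gen{\{g,h\}}$ to $\gen{g,h}$.

We now add a unary symbol $\rho$ to mark the root. A rooted instance is regarded as a structure with $\rho=\{y\}$, and $\hat P_S$ denotes $P_S$ with $\rho=\{r_S\}$. Thus $S\subseteq M(X,y)$ if and only if $(X,y)\to\hat P_S$.

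\begin{definition}
Let $S\subseteq D^D$ be non-empty and let $g\in D^D$. The pair $(S,g)$ is \emph{easy} if the exponential $(\hat P_{\{g\}})^{\hat P_S}$ has a Siggers polymorphism, and \emph{hard} otherwise.
\end{definition}

This describes the complexity of deciding $g\in M(X,y)$ under the promise $S\subseteq M(X,y)$. The use of an exponential to remove such a promise is as in the dichotomy of Guzm\'an-Pro and Martin for restricted CSPs~\cite{GM}.

\begin{lemma}\label{lem:cond}
\begin{enumerate}
\item If $(S,g)$ is easy, then there is a polynomial-time test on rooted instances with the following properties. It accepts whenever $g\in M(X,y)$. If it accepts and $S\subseteq M(X,y)$, then $g\in M(X,y)$. In that case a consistent family $G$ with $G_y=g$ can be computed in polynomial time from families witnessing $S\subseteq M(X,y)$.
\item If $(S,g)$ is hard, then a polynomial-time algorithm maps each propositional formula $\varphi$ to a rooted instance such that $S\subseteq M(X,y)$, and such that $g\in M(X,y)$ if and only if $\varphi$ is satisfiable.
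\end{enumerate}
\end{lemma}

\begin{proof}
Write $A=\hat P_S$ and $B=\hat P_{\{g\}}$. For the first part, use Theorem~\ref{thm:BZ} to search for a homomorphism $F\colon (X,y)\to B^A$, and accept if there is one. If $g\in M(X,y)$, then $(X,y)\to B\to B^A$, so the test accepts. Families witnessing $S\subseteq M(X,y)$ form a homomorphism $u\colon(X,y)\to A$. Then $v\mapsto F(v)(u(v))$ is a homomorphism $(X,y)\to B$, which is the required family.

For the second part, Theorem~\ref{thm:BZ} turns $\varphi$ into a structure $Z$ such that $Z\to B^A$ if and only if $\varphi$ is satisfiable. The product $Z\times A$ always maps to $A$, and it maps to $B$ if and only if $\varphi$ is satisfiable. Identify all its elements in $\rho$ into one root, or add an isolated root if there are none. Since $\rho$ is a singleton in both $A$ and $B$, this does not affect the existence of either homomorphism.
\end{proof}

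\subsection{Upper Bounds in the Absence of Obstructions}\label{sec:kernel}

Let $e\colon D\to D$ be idempotent, that is, $ee=e$. We think of $e(D)$ as the current domain of a variable. A map $g$ \emph{collapses} $e$ if $eg$ is not injective on $e(D)$.

\begin{definition}\label{def:firm}
For $b\in e(D)$, the pair $(e,b)$ is \emph{firm} if $(\{e\},g)$ is hard for every $g\in\gen{e,c_b}$ that collapses $e$.
\end{definition}

\begin{definition}\label{def:obs}
An \emph{obstruction} consists of a binary relation $R$ of $H$, idempotent maps $e,e'$, and elements $a_0,a_1\in e(D)$ and $b_0,b_1\in e'(D)$, such that
\begin{enumerate}
\item $(e(a),e'(b))\in R$ for all $(a,b)\in R$,
\item $(a_0,b_0),(a_0,b_1),(a_1,b_0)\in R$ and $(a_1,b_1)\notin R$, and
\item $(e,a_0)$ and $(e',b_0)$ are firm.
\end{enumerate}
\end{definition}

All objects in these definitions are finite and computable from $H$, so it is decidable whether $H$ has an obstruction. The second condition says that $R$ is not rectangular. Equivalently, $R$ is not preserved by the partial Maltsev operation, which underlies the quadratic lower bound for Boolean languages in~\cite{LW}.

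Our first lemma reduces an instance to one with lists. If a value is not firm, then one easy test either excludes it or yields a retraction.

\begin{lemma}\label{lem:retract}
Suppose that $H$ has no obstruction. Given an instance $X$, one can compute in polynomial time a list $L(v)\subseteq D$ for each variable $v$ such that
\begin{enumerate}
\item if $X$ has a solution, then it has one that respects the lists, and
\item for each binary constraint $R(y,z)$, the relation $R\cap(L(y)\times L(z))$ is rectangular.
\end{enumerate}
\end{lemma}

\begin{proof}
For each pair $(e,b)$ that is not firm, fix a map $g_{e,b}\in\gen{e,c_b}$ that collapses $e$ and for which $(\{e\},g_{e,b})$ is easy. We maintain a consistent family $E$ of idempotent maps, starting with the identity maps, and repeat the following round.
\begin{enumerate}
\item For each variable $y$ and each $b\in E_y(D)$ such that $(E_y,b)$ is not firm, run the test of Lemma~\ref{lem:cond} for $(\{E_y\},g_{E_y,b})$ on $(X,y)$.
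\item If all tests reject, stop.
\item Otherwise choose a test that accepts. Since $E$ witnesses $E_y\in M(X,y)$, we can compute a consistent family $G$ with $G_y=g_{E_y,b}$. Replace every $E_v$ by $(E_vG_vE_v)^{|D|!}$.
\end{enumerate}
The new family is consistent and consists of idempotent maps. The image of each $E_v$ can only shrink, and that of $E_y$ shrinks strictly because $G_y$ collapses $E_y$. There are therefore at most $n|D|$ rounds. At the end, set
\[
L(v)=\{b\in E_v(D)\mid (E_v,b)\text{ is firm}\}.
\]

Let $s$ be a solution. Then $s'(v)=E_v(s(v))$ is a solution as well. Fix $v$ and put $b=s'(v)$. Both $E_v$ and $c_b$ lie in $M(X,v)$, so $\gen{E_v,c_b}\subseteq M(X,v)$ by~\eqref{eq:gen}. If $(E_v,b)$ were not firm, its test would have accepted in the last round. Hence $s'$ respects the lists.

Finally, suppose that $R\cap(L(y)\times L(z))$ is not rectangular for a constraint $R(y,z)$. A connected bipartite graph that is not complete has an induced path with three edges. This gives $a_0,a_1\in L(y)$ and $b_0,b_1\in L(z)$ as in the second condition of Definition~\ref{def:obs}. Together with $e=E_y$ and $e'=E_z$ they form an obstruction, contrary to assumption.
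\end{proof}

It remains to remove redundant rectangular constraints. We use the linear dependence method of~\cite{JPpoly}, which in the language of~\cite{LW} is an embedding into a Maltsev CSP.

\begin{lemma}\label{lem:linear}
Suppose that every binary constraint of $X$ is rectangular when restricted to given lists. Then one can select in polynomial time at most $n|D|$ of the binary constraints that are satisfied by the same list-respecting assignments as all of them.
\end{lemma}

\begin{proof}
Encode a list-respecting assignment $s$ by the vector $x$ over $\mathbb F_2$ with $x_{v,a}=1$ if and only if $s(v)=a$. For a constraint $R(y,z)$, consider the bipartite graph of $R$ on disjoint copies of $L(y)$ and $L(z)$. For each of its components, with sides $A\subseteq L(y)$ and $B\subseteq L(z)$, form the equation
\[
\sum_{a\in A}x_{y,a}=\sum_{b\in B}x_{z,b}.
\]
Isolated vertices count as components. These equations hold if and only if $s(y)$ and $s(z)$ lie in the same component. By rectangularity, this is equivalent to $(s(y),s(z))\in R$. Scan the constraints, and keep one only if its equations increase the rank of those kept so far. The rank is at most $n|D|$.
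\end{proof}

\begin{theorem}\label{thm:upper}
If $H$ has no obstruction, then $\CSP(H)$ has a linear kernel.
\end{theorem}

\begin{proof}
If $H$ has a Siggers polymorphism, we solve the instance and output an equivalent one of constant size. Otherwise, Lemmas~\ref{lem:retract} and~\ref{lem:linear} give an equivalent instance with $n$ variables and $O(n)$ constraints over the expansion of $H$ by all unary relations. The second part of Theorem~\ref{thm:BZ} converts it into an instance of $\CSP(H)$ of linear size.
\end{proof}

Linear kernels do occur for NP-hard digraphs. Let $\delta G$ be the digraph whose vertices are the arcs of $G$, with an arc from $(a,b)$ to $(b,c)$. Its arc relation is rectangular. A symmetric digraph $G$ without isolated vertices is $3$-colourable if and only if $\delta G\to\delta K_3$, so $\delta K_3$-\textsc{Coloring} is NP-hard. The next example shows that rectangularity is not needed.

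\begin{example}\label{ex:imp}
Let $D=\{\bot,0,1,t_1,t_2,t_3\}$ and $U=D\setminus\{\bot\}$. For $i\in\{1,2,3\}$ let
\[
Q_i=\{(\bot,\bot),(t_i,1)\}\cup\{(t_j,0)\mid j\ne i\}.
\]
These relations are rectangular. The constraints $Q_1(c,x_1)$, $Q_2(c,x_2)$, $Q_3(c,x_3)$ say that either all four variables are $\bot$, or $(x_1,x_2,x_3)$ is a Boolean triple with exactly one $1$ and $c$ records its position. Let $I=\{(a,b)\mid a=\bot\text{ or }b\ne\bot\}$, which is not rectangular. The CSP of $(D;Q_1,Q_2,Q_3,U,I)$ is NP-hard, since it encodes positive \textsc{1-in-3-Sat}. Nevertheless it has a linear kernel. The variables that must differ from $\bot$ are found by a graph search that starts from the constraints $U$ and follows the constraints $Q_i$ in both directions and $I$ forwards. We constrain these variables to $U$ and set all others to $\bot$. Every constraint $I$ is then satisfied, and Lemma~\ref{lem:linear} applies to the rest.
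\end{example}

\section{Switches and Lower Bounds}\label{sec:lower}

We now show that an obstruction rules out sparsification. Section~\ref{sec:cover} proves a lower bound for an auxiliary problem. Section~\ref{sec:switch} reduces that problem to $\CSP(H)$ and completes the classification. In Section~\ref{sec:oracle} we compare kernels with oracle protocols.

\subsection{Covering a Graph by Satisfiable Formulas}\label{sec:cover}

We regard every binary string as a propositional formula, with malformed strings counted as unsatisfiable. The problem \textsc{Satisfiable Cover} is defined as follows.

\smallskip
\noindent\textsc{Instance:} Formulas $\varphi_1,\dots,\varphi_t$ and $\psi_1,\dots,\psi_t$ of length $s$, and a set $F\subseteq\{1,\dots,t\}^2$.

\noindent\textsc{Question:} Is at least one of $\varphi_i$ and $\psi_j$ satisfiable for every $(i,j)\in F$?
\smallskip

If only $\varphi_i$ and $\psi_j$ are unsatisfiable, then the answer is determined by whether $(i,j)\in F$. A compression must keep this bit of $F$, although it cannot keep most bits. It therefore has to react to unsatisfiability in a way that a prover can demonstrate. The combination of the minimax theorem with an interactive proof is adapted from Drucker~\cite{Dru}. The connection between compression and retrieving a hidden entry of a table goes back to Harnik and Naor~\cite{HaN}, and table lookups are also used for kernel lower bounds in the recent preprint~\cite{Meta}.

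\begin{lemma}\label{lem:cover}
If \textsc{Satisfiable Cover} has a compression of size $s^{O(1)}t^{2-\varepsilon}$ for some $\varepsilon>0$, then \collapse.
\end{lemma}

\begin{proof}
Let $K$ be the compression and fix $s$. Let $\Sat$ and $\Uns$ be the sets of satisfiable and unsatisfiable formulas of length $s$. We may assume that both are non-empty. Choose $t=s^{O(1)}$ so that the outputs of $K$ have length at most $t^2/100-1$.

Let $F$ be uniformly random, and let $F_{ij}$ be the indicator of $(i,j)\in F$. A \emph{context} $C$ consists of a pair $(i,j)$ and a choice of formulas from $\Sat$ for all positions except those of $\varphi_i$ and $\psi_j$. Let $p_C(\varphi,\psi)$ be the best probability with which $F_{ij}$ can be guessed from the output of $K$, when the two open positions are filled with $\varphi$ and $\psi$. We make two observations.

First, if $\varphi,\psi\in\Uns$, then the instance is positive if and only if $F_{ij}=0$. Hence
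\begin{equation}\label{eq:one}
p_C(\varphi,\psi)=1\qquad\text{for all contexts $C$ and all }\varphi,\psi\in\Uns .
\end{equation}

Second, for any two distributions $\mu,\nu$ on $\Sat$ there is a context $C$ with
\begin{equation}\label{eq:small}
\Ex_{\varphi\sim\mu,\ \psi\sim\nu}\ p_C(\varphi,\psi)\le 0.6 .
\end{equation}
To see this, first fix all $2t$ formulas, and let $W$ be the output of $K$. Its entropy is at most $t^2/100$, so $\sum_{i,j}\mathrm H(F_{ij}\mid W)\ge \mathrm H(F\mid W)\ge 0.99\,t^2$. Let $\bar p$ be the average over $(i,j)$ of the best guessing probability. By Fano's inequality and concavity, the binary entropy of $\bar p$ is at least $0.99$, which implies $\bar p\le0.6$. Now draw all $\varphi_i$ from $\mu$ and all $\psi_j$ from $\nu$, independently, and draw $(i,j)$ uniformly. The two formulas at the chosen positions are independent of the resulting context, so averaging gives~\eqref{eq:small}.

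A \emph{trial} $T$ is a context together with a formula in one of its two open positions. For a formula $\xi$, let $p_T(\xi)$ be the value of $p_C$ when $\xi$ fills the other one.

\begin{claim}
There are $\theta\in\{0.6,0.8\}$ and a distribution on trials such that $\Ex_T\,p_T(\xi)\le\theta$ for all $\xi\in\Sat$, and $\Ex_T\,p_T(\xi)\ge\theta+0.2$ for all $\xi\in\Uns$.
\end{claim}

\begin{proof}
Suppose first that for every distribution $\mu$ on $\Sat$ there are $C$ and $\psi\in\Uns$ with $\Ex_{\varphi\sim\mu}\,p_C(\varphi,\psi)\le0.8$. By the minimax theorem, there is a distribution on such pairs $(C,\psi)$ under which the mean of $p_C(\xi,\psi)$ is at most $0.8$ for every $\xi\in\Sat$. For $\xi\in\Uns$ the mean is $1$ by~\eqref{eq:one}. We take $\theta=0.8$.

Otherwise there is a distribution $\mu$ on $\Sat$ such that $\Ex_{\varphi\sim\mu}\,p_C(\varphi,\xi)>0.8$ for every $C$ and every $\xi\in\Uns$. Apply~\eqref{eq:small} with this $\mu$ and arbitrary $\nu$. The minimax theorem gives a distribution on contexts with $\Ex_C\Ex_{\varphi\sim\mu}\,p_C(\varphi,\xi)\le0.6$ for every $\xi\in\Sat$. We use the trials $(C,\varphi)$ and take $\theta=0.6$.
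\end{proof}

By Hoeffding's inequality and a union bound over the $2^s$ formulas, there is a list of $O(s)$ trials whose average approximates $\Ex_T\,p_T(\xi)$ to within $0.05$ for every $\xi$. This list and $\theta$ form an advice string of length $s^{O(1)}$.

Consider the following protocol on input $\xi$. The verifier chooses a random trial from the list and a random $F$. It sends the trial and the output of $K$, and the prover guesses $F_{ij}$. If $\xi\in\Uns$, the prover can succeed with probability at least $\theta+0.15$. If $\xi\in\Sat$, no prover succeeds with probability more than $\theta+0.05$. Repeat this a constant number of times, and accept if the fraction of correct guesses is at least $\theta+0.1$. The result is a constant-round interactive proof for unsatisfiability with polynomial advice. Such a proof can be converted into an Arthur--Merlin protocol with the same advice~\cite{GS,BM}, and the coins of that protocol can be fixed non-uniformly after reducing its error. Thus $\mathrm{coNP}\subseteq\mathrm{NP}/\mathrm{poly}$, which is equivalent to \collapse.
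\end{proof}

\subsection{Lower Bounds from Obstructions}\label{sec:switch}

The reduction in Lemma~\ref{lem:cond} says little about $M(X,y)$ when $\varphi$ is unsatisfiable. We strengthen it so that $M(X,y)$ takes only two values, and call the result a \emph{switch}.

\begin{lemma}\label{lem:switch}
Let $(\{e\},g)$ be hard and put $Y=\gen{e,g}$. There are a set $N=\gen S$ with $e\in N\subsetneq Y$ and a polynomial-time algorithm that maps each formula $\varphi$ to a rooted instance with
\[
M(X,y)=\begin{cases}Y&\text{if $\varphi$ is satisfiable,}\\ N&\text{otherwise.}\end{cases}
\]
\end{lemma}

\begin{proof}
Choose a maximal set $S$ such that $e\in S\subseteq Y$ and $(S,g)$ is hard, and put $N=\gen S\subseteq Y$. Given $\varphi$, apply the second part of Lemma~\ref{lem:cond} to $(S,g)$, and glue the result to $(P_{\{e,g\}},r_{\{e,g\}})$ at the roots. The set $M=M(X,y)$ of the glued instance satisfies $N\subseteq M\subseteq Y$, and it contains $g$ if and only if $\varphi$ is satisfiable. Taking $\varphi$ unsatisfiable shows that $g\notin N$.

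By maximality, $(S\cup\{h\},g)$ is easy for every $h\in Y\setminus S$. Run all the corresponding tests on $(X,y)$. If one of them rejects, then $g\notin M$ and $\varphi$ is unsatisfiable, and we output $(P_S,r_S)$. If all accept, we output $(X,y)$. For satisfiable $\varphi$ we then have $e,g\in M$, so $M=Y$. For unsatisfiable $\varphi$ no $h\in Y\setminus S$ lies in $M$, since the test for $h$ would give $g\in M$. Hence $S\subseteq N\subseteq M\subseteq S$, and $M=N$.
\end{proof}

\begin{theorem}\label{thm:lower}
If $H$ has an obstruction, then $\CSP(H)$ has no compression of size $O(n^{2-\varepsilon})$ for any $\varepsilon>0$, unless \collapse.
\end{theorem}

\begin{proof}
We use the notation of Definition~\ref{def:obs}. Let
\[
A=\{a\in e(D)\mid (a,b_0)\in R\},\qquad B=\{b\in e'(D)\mid(a_0,b)\in R\}.
\]
Then $a_0,a_1\in A$ and $b_0,b_1\in B$. The map $e$ fixes $A$ pointwise, and $e'$ fixes $B$ pointwise. For maps $g,g'$ write $g\sim g'$ if $g(A)\times g'(B)\subseteq R$. The first condition of Definition~\ref{def:obs} gives
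\begin{equation}\label{eq:sim}
g\sim g'\quad\Longrightarrow\quad eg\sim e'g'.
\end{equation}

\begin{claim}\label{cl:inside}
If $g\in\gen{e,c_{a_0}}$, then $eg(A)\subseteq A$. If $g'\in\gen{e',c_{b_0}}$, then $e'g'(B)\subseteq B$.
\end{claim}

\begin{proof}
Let $X$ have two variables $y,z$ and the constraints $R(y,z)$ and $z\in\{b_0\}$. Both $(e,e')$ and $(c_{a_0},c_{b_0})$ are consistent families, so $g\in M(X,y)$ by~\eqref{eq:gen}. In a family that witnesses this, the map at $z$ fixes $b_0$. Hence $(g(a),b_0)\in R$ for all $a\in A$, and applying $(e,e')$ gives $eg(a)\in A$. The second statement is symmetric.
\end{proof}

We choose two switches, first on the left and then on the right.

Call $g\in\gen{e,c_{a_0}}$ a \emph{left candidate} if $g\sim e'$. The map $c_{a_0}$ is one. For any left candidate, \eqref{eq:sim} gives $eg\sim e'$, so $a_1\notin eg(A)$ because $(a_1,b_1)\notin R$. By Claim~\ref{cl:inside}, $eg$ maps $A$ into a proper subset of $A$. Thus $g$ collapses $e$, and $(\{e\},g)$ is hard because $(e,a_0)$ is firm. Fix a left candidate $g$ for which $Y=\gen{e,g}$ is minimal under inclusion, and let $N$ be given by Lemma~\ref{lem:switch}. Then
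\begin{equation}\label{eq:left}
h\not\sim e'\qquad\text{for all }h\in N,
\end{equation}
since otherwise $h$ would be a left candidate with $\gen{e,h}\subseteq N\subsetneq Y$.

Call $g'\in\gen{e',c_{b_0}}$ a \emph{right candidate} if $h\sim g'$ for some $h\in N$. The map $c_{b_0}$ is one, with $h=e$. For any right candidate we have $eh\sim e'g'$ and $eh\in N$. By~\eqref{eq:left}, this forces $e'g'(B)\ne B$. By Claim~\ref{cl:inside}, $g'$ therefore collapses $e'$, and $(\{e'\},g')$ is hard because $(e',b_0)$ is firm. Fix a right candidate $g'$ for which $Y'=\gen{e',g'}$ is minimal, fix $h\in N$ with $h\sim g'$, and let $N'$ be given by Lemma~\ref{lem:switch}. By minimality, $N'$ contains no right candidate. In other words,
\begin{equation}\label{eq:none}
f\not\sim f'\qquad\text{for all }f\in N\text{ and }f'\in N'.
\end{equation}
On the other hand, the maps $g\in Y$, $eh\in N$, $e'g'\in Y'$ and $e'\in N'$ satisfy
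\begin{equation}\label{eq:three}
g\sim e',\qquad eh\sim e'g',\qquad g\sim e'g'.
\end{equation}
Here the last relation follows from the first, since $e'g'(B)\subseteq B$.

Now take an instance of \textsc{Satisfiable Cover}. Apply the left switch to each $\varphi_i$ to obtain $(X_i,y_i)$, and the right switch to each $\psi_j$ to obtain $(X'_j,y'_j)$. Let $Z$ be the disjoint union of all the structures $X_i\times H$ and $X'_j\times H$, with the additional constraints
\[
R\bigl((y_i,a),(y'_j,b)\bigr)\qquad\text{for all }(i,j)\in F,\ a\in A,\ b\in B .
\]
Solutions of $X_i\times H$ correspond to consistent families for $X_i$, and likewise for $X'_j$. So $Z\to H$ if and only if there are maps $f_i\in M(X_i,y_i)$ and $f'_j\in M(X'_j,y'_j)$ with $f_i\sim f'_j$ for all $(i,j)\in F$.

If $\varphi_i$ and $\psi_j$ are both unsatisfiable for some $(i,j)\in F$, then~\eqref{eq:none} shows that no such maps exist. Otherwise, let $f_i=g$ if $\varphi_i$ is satisfiable and $f_i=eh$ if not, and let $f'_j=e'g'$ if $\psi_j$ is satisfiable and $f'_j=e'$ if not. These maps work by~\eqref{eq:three}. The reduction is therefore correct. Since $Z$ has $t\cdot s^{O(1)}$ variables, the theorem follows from Lemma~\ref{lem:cover}.
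\end{proof}

Applying Theorems~\ref{thm:upper} and~\ref{thm:lower} to $H^\circ$ gives the classification. We no longer assume that $H$ has constants.

\begin{theorem}\label{thm:main}
Let $H$ be a digraph or, more generally, a binary structure.
\begin{enumerate}
\item If $H^\circ$ has no obstruction, then $\CSP(H)$ has a kernel with $O(n)$ variables and constraints.
\item If $H^\circ$ has an obstruction, then $\CSP(H)$ has no compression of size $O(n^{2-\varepsilon})$ for any $\varepsilon>0$, unless \collapse.
\end{enumerate}
It is decidable, given $H$, which case applies.
\end{theorem}

\subsection{Kernels versus Oracle Protocols}\label{sec:oracle}

In an \emph{oracle communication protocol}~\cite{DvM}, a polynomial-time player holds the instance and must decide it with the help of a computationally unbounded player. The cost is the number of bits that the first player sends. A compression is the special case of a single message. The lower bound method of~\cite{DvM} applies to all such protocols, and so it cannot prove the following theorem.

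\begin{theorem}\label{thm:oracle}
There is a binary structure $H$ such that $\CSP(H)$ has an oracle communication protocol of cost $O(n\log n)$, but has no compression of size $O(n^{2-\varepsilon})$ for any $\varepsilon>0$ unless \collapse.
\end{theorem}

\begin{proof}
Take the structure of Example~\ref{ex:imp}, and replace $I$ by $J=\{(a,b)\mid a\ne\bot\text{ or }b\ne\bot\}$. Consider the constraints $Q_i$ of an instance on their own. On each connected component, a solution is either $\bot$ everywhere or $\bot$ nowhere. Hence, if $W$ is the set of variables that differ from $\bot$ in some solution, a single solution differs from $\bot$ on all of $W$. The whole instance is therefore satisfiable if and only if $W$ contains every variable constrained by $U$ and meets every constraint $J$. By Lemma~\ref{lem:linear}, the first player can replace the constraints $Q_i$ by $O(n)$ of them without changing their solutions. She sends these, receives $W$, and checks the condition.

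For the lower bound, convert a formula into an equivalent instance of positive \textsc{1-in-3-Sat}. Add a new variable $r$, and for each old variable $x$ add a clause $(r,x,x')$ with $x'$ new. This preserves satisfiability and makes the instance connected. After encoding the clauses by the relations $Q_i$, the variable $r$ can always take the value $\bot$, and it can take another value if and only if the formula is satisfiable. Given an instance of \textsc{Satisfiable Cover}, do this for every formula, and for each $(i,j)\in F$ place a constraint $J$ between the variables $r$ of $\varphi_i$ and of $\psi_j$. The result is an equivalent instance with $t\cdot s^{O(1)}$ variables, and Lemma~\ref{lem:cover} applies.
\end{proof}

\section{Concluding Remarks and Future Research}

We have determined the optimal kernel exponent of every NP-hard digraph homomorphism problem, with or without lists, assuming $\mathrm{NP}\not\subseteq\mathrm{coNP}/\mathrm{poly}$. Sparsification fails exactly when some non-rectangular constraint survives all easy retractions at both of its ends, and in every other case there is a linear kernel. Three questions remain.

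\paragraph{A simpler criterion?}
Our criterion is decidable, but it involves polymorphisms of structures much larger than $H$, and we have not translated it into graph-theoretic terms. What is the complexity of recognising an obstruction? Can the digraphs whose list homomorphism problem has a linear kernel be described by forbidden substructures?

\paragraph{Oracle protocols.}
By Theorem~\ref{thm:oracle}, the classification changes when interaction is allowed. Does every binary CSP have either a protocol of nearly linear cost or no protocol of subquadratic cost?

\paragraph{Higher arity.}
Lemmas~\ref{lem:cond} and~\ref{lem:switch} do not use the arity of the relations. The gap between the exponents $1$ and $2$, on the other hand, relies on the fact that a binary relation is either rectangular or contains a clause. Can the exact exponent for relations of higher arity be read off from their restrictions to firm values?

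\end{document}
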